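\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\da}{\mathcal{D}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin and Saito described the connected components of moduli of real K3
surfaces $X$ with a non-symplectic involution $\tau$ by isomorphism classes
of integral involutions. Their discriminant consists of the surfaces for
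which $X/\tau$ has a $(-2)$-curve $F$ with $F\cdot F'\le 1$, where $F'$ is
the conjugate curve. We prove that, for all types, the genus of the integral
involution already determines the component. The components are therefore
enumerated by explicit invariants in every case.

We then pass to the largest discriminant of this kind, given by all
$(-2)$-curves. Of the $75$ invariant lattices of $\tau$, the classification
persists for $53$ and fails for each of the other $22$. In particular, the
bound $F\cdot F'\le 1$ is optimal. As an application, we find a deformation
class of real Enriques surfaces whose unnodal members form exactly $67456$
connected components.
\end{abstract}

\title{Real K3 surfaces with non-symplectic involutions: genus invariants
and the weakest degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface with a non-symplectic holomorphic involution $\tau$
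and an anti-holomorphic involution $\varphi$ commuting with $\tau$. Put
$Y=X/\{1,\tau\}$ and $L=H_2(X,\bz)$. The lattice $S=L^\tau$ is hyperbolic
and $2$-elementary. There are $75$ possibilities for it, labelled by the
invariants $(r,a,\delta)$, see \cite{Nikulin81}. The pair $(S,\theta)$, where
$\theta=\varphi|S$, is the {\it type} of $(X,\tau,\varphi)$.

Nikulin and Saito \cite{NS} consider two kinds of degeneration:

\medskip
\noindent
$(\da)$: the surface $Y$ contains a $(-2)$-curve;

\smallskip
\noindent
$(\da\br)$: the surface $Y$ contains a $(-2)$-curve $F$ with
$F\cdot F'\le 1$, where $F'$ is the complex conjugate of $F$.

\medskip
\noindent
The first is the weakest one, that is, it has the largest discriminant.
Their main theorem concerns the second. It identifies the connected
components of moduli of $(\da\br)$-non-degenerate triplets
$(X,\tau,\varphi)$ with the isomorphism classes of integral involutions
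$(L,\varphi,S)$. We sharpen the conclusion of this theorem, and we determine
for which $S$ it extends to $(\da)$.

What the invariants of \cite{Nikulin83} classify is the genus of
$(L,\varphi,S)$. Sufficient conditions for a genus to contain one class are
given in \cite[Theorem 14, Proposition 15]{NS}. They do not cover all cases:
separate arguments were needed for the ellipsoid in \cite{NS} and for the
related problem on the quadratic cone in \cite{NS2}. Uniqueness results are
also known for real Enriques surfaces \cite{DIK2000} and for sextics with
non-real nodes \cite{Josi}. For real polarized K3 surfaces the genus does not
always determine the class \cite{Nikulin08}. We show that no such exception
occurs here: {\it for every type $(S,\theta)$, the genus invariants determine
the connected component of moduli} (Theorem \ref{genus}).

The answer for $(\da)$ depends on $S$. We call $S$ {\it exceptional} if
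\begin{equation}\label{exc}
\begin{split}
&(r,a,\delta)=(10,8,0),\ \text{ or}\\
&r+a\ge 20\ \text{ and }\ (r,a,\delta)\ne(18,2,1),\ (19,1,1),\ (20,2,1).
\end{split}
\end{equation}
There are $22$ exceptional lattices. We prove that {\it the action in
homology determines the connected component of $(\da)$-non-degenerate
triplets for all $\theta$ if and only if $S$ is not exceptional} (Theorem
\ref{weakest}). The main point is the construction of a disconnected moduli
space for each exceptional $S$. It also shows that {\it the theorem of
Nikulin and Saito becomes false if $F\cdot F'\le 1$ is replaced by
$F\cdot F'\le 2$} (Corollary \ref{sharp}).

For an arbitrary type, Theorem \ref{cosets} describes the components for
$(\da)$ as double cosets in a finite group, and Proposition \ref{perm} gives
a simple sufficient condition for connectedness. We do not list all $\theta$
for which the classification fails on an exceptional lattice. In Sect.
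\ref{enriques} we compute the double cosets for one deformation class of real
Enriques surfaces and obtain $67456$ components.

The arithmetic part uses spinor norms and strong approximation in the manner
of Miranda and Morrison \cite{MM}, whose theory was applied to real K3
surfaces in \cite{Nikulin08}. The description of components by chambers of
reflection groups goes back to \cite{Nikulin79}. Itenberg \cite{Itenberg}
used it for sextics with a real node, where homology also fails to determine
the component. For finite group actions on K3 surfaces, with no condition on
$(-2)$-curves, see \cite{DIK2004}.

\section{Connected components of moduli and genus invariants}
\label{secgenus}

\subsection{Types, degenerations and periods}\label{setup}

We use the notation of \cite{NS}. A lattice is hyperbolic if it has signature
$(1,n)$, $n\ge 0$. Root lattices are negative definite, and
$I_{1,n}=\lat{1}\oplus\lat{-1}^n$. For an even lattice $K$ we write
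$A_K=K^*/K$ and denote its discriminant form by $q_K$. A bar denotes the
image in $O(q_K)$, and $s_v$ is the reflection in $v$.

We shall often use \cite[Sect. 3.6]{Nikulin79}. The discriminant form of an
even $2$-elementary lattice $K$ is determined by $a$, $\delta$ and the
signature modulo $8$. If $K$ is indefinite, then $K$ itself is determined by
$a$, $\delta$ and the signature, and $O(K)\to O(q_K)$ is surjective.

A {\it type} is a pair $(S,\theta)$, where $S$ is one of the $75$ lattices
and $\theta$ is an involution of $S$ whose fixed lattice $S_+$ is negative
definite and has no vectors of square $-2$. Let $S_-$ be the
$(-1)$-eigenlattice. We fix a chamber $\M$ of the group $W^{(-2)}(S)$ of
$(-2)$-reflections whose interior meets $S_-$.

An {\it integral involution} $(L,\varphi,S)$ of this type consists of an even
unimodular lattice $L$ of signature $(3,19)$ containing $S$ primitively, and
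an involution $\varphi$ of $L$ with $\varphi|S=\theta$ and $L^\varphi$
hyperbolic. Put $T=S^\perp$, and let $\tau$ be $1$ on $S$ and $-1$ on $T$.
The eigenlattices
$$
K_\pm=\{x\in T\mid \varphi(x)=\pm x\}
$$
are hyperbolic. The lattice $L$ identifies $(A_T,q_T)$ with $(A_S,-q_S)$.
We call $(\alpha,\beta)\in S\times T$ a {\it nodal pair} if
$\alpha^2=\beta^2=-4$ and $(\alpha+\beta)/2\in L$. In this case
$\alpha/2\in S^*$ and $\beta/2\in T^*$.

The group used in \cite{NS}, which we denote by $G_0$, is generated by the
reflections $s_\alpha$ preserving $\M$, where $\alpha\in S_+\cup S_-$ belongs
to a nodal pair. Let $G_{\max}$ be the group of all isometries of $S$ that
commute with $\theta$ and preserve $\M$. We fix any group $G$ with
$$
\langle G_0,-\theta\rangle\subset G\subset G_{\max}.
$$
A triplet $(X,\tau,\varphi)$ of type $(S,\theta)$ comes with an
identification $H_2(X,\bz)^\tau=S$ under which invariant ample classes lie in
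$\M$. Isomorphisms of triplets, and of integral involutions, are required to
induce an element of $G$ on $S$. For $G=G_{\max}$ this amounts to forgetting
the identification. The set of isomorphism classes of integral involutions
is denoted by $\mathrm{In}(S,\theta,G)$. Adjoining $-\theta$ to $G_0$ does
not change this set, because $-\varphi$ is an automorphism of $(L,\varphi)$.

We recall the results of \cite[Theorem 1 and its proof, Propositions 3 and
5]{NS}, which rest on the Global Torelli Theorem \cite{PS} and the
surjectivity of the period map \cite{Kulikov}. Fix $(L,\varphi,S)$, and let
$\Gamma$ be its automorphism group with respect to $G$. Let $\La_\pm$ be the
hyperbolic space of positive lines in $K_\pm\otimes\br$. The period of a
marked triplet has the form $\omega=\omega_++i\omega_-$ with
$\omega_\pm\in K_\pm\otimes\br$, so it gives a point of $\La_+\times\La_-$.
This point determines $\bc\omega$ up to conjugation, and $-\varphi\in\Gamma$
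exchanges the two possibilities.

A triplet is $(\da)$-degenerate exactly when $\omega\perp\beta$ for some
nodal pair $(\alpha,\beta)$. It is $(\da\br)$-degenerate exactly when such a
pair can be chosen with $\alpha$ orthogonal to a vector of $S_-$ in the
interior of $\M$. In either case the moduli space of non-degenerate triplets
with the given integral involution is obtained as follows. One removes from
$\La_+\times\La_-$ the degenerate points and the points orthogonal to a
$(-2)$-vector of $T$, and divides by $\Gamma$. For $(\da\br)$ this quotient
is non-empty and connected. Thus
\begin{equation}\label{NSthm}
\pi_0\bigl(\text{moduli of $(\da\br)$-non-degenerate triplets}\bigr)
=\mathrm{In}(S,\theta,G).
\end{equation}

\begin{remark}
The condition $-\theta\in G$ is implicit in \cite{NS}, where conjugate
periods are identified. It cannot always be omitted. Let $X$ be the Kummer
surface of a product of real elliptic curves with one and two real components
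respectively, and let $\tau$ be induced by $(1,-1)$. Then
$T=U(2)\oplus U(2)$, and $\varphi$ exchanges the summands. Invariant elements
of $A_S$ are isotropic, so $G_0=1$. The only isometries of $T$ commuting with
$\varphi$ and trivial on $A_T$ are $\pm1$, and these do not exchange the two
components of the space of periods $\bc\omega$.
\end{remark}

\subsection{Classification for all types}

Two integral involutions have the same {\it genus} if some element of $G$
extends to an isomorphism between them over $\br$ and over every $\bz_p$.
The genus is described by the invariants
\begin{equation}\label{inv}
(r(\varphi),a(\varphi);\ H_+,H_-,\rho;\ \delta_\varphi,\delta_{\varphi S},v).
\end{equation}
To define them, let $L_\pm$ be the eigenlattices of $\varphi$. Then
$r(\varphi)=\rk L_+$, $A_{L_+}\cong(\bz/2)^{a(\varphi)}$, and
$$
H_\pm=\{x\in S_\pm\mid (x,L_\pm)\subset2\bz\}/2S_\pm .
$$
The pairing $\rho$ on $H_+\times H_-$ is $\rho(x_+,x_-)=(x_+,y)/2\bmod 2$,
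where $y\in L_+$ and $x_-+y\in2L$. One has $\delta_{\varphi S}=0$ if there is
$v\in S/2S$ with $(x,\varphi x)\equiv(x,v)\bmod 2$ for all $x\in L$, and
$\delta_\varphi=0$ if moreover $v=0$. Otherwise these numbers equal $1$.

By \cite{Nikulin83} (see \cite[Theorem 10]{NS}), two integral involutions
have the same genus if and only if their invariants \eqref{inv} are conjugate
under $G$. The collections \eqref{inv} that occur are exactly those
satisfying the explicit Conditions 1.8.1 and 1.8.2 of \cite{Nikulin83},
reproduced in \cite[Sect. 2.3]{NS}. We call them {\it admissible}.

\begin{theorem}\label{genus}
For every type $(S,\theta)$ and every $G$, each genus of integral involutions
consists of one isomorphism class. Hence the connected components of moduli
of $(\da\br)$-non-degenerate real K3 surfaces with a non-symplectic
involution of type $(S,\theta)$ correspond bijectively to the $G$-orbits of
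admissible invariants \eqref{inv}.
\end{theorem}

The proof depends on the following statement. In rank at least three it
belongs to the theory of \cite{MM}, but we give a direct argument.

\begin{proposition}\label{lift}
Let $K$ and $K'$ be even hyperbolic lattices whose discriminant groups are
annihilated by $4$. For every isometry
$\xi:K\otimes\bz_2\to K'\otimes\bz_2$ there is an isometry $K\to K'$ inducing
the same map $A_K\to A_{K'}$.
\end{proposition}

We write $K_p=K\otimes\bz_p$. The spinor norm of the rotation $s_vs_w$ is
$\sn(s_vs_w)=v^2w^2$ modulo squares.

\begin{lemma}\label{five}
If $K$ is as in Proposition \ref{lift} and $\rk K\ge3$, then $K_2$ has a
rotation of spinor norm $5$ that acts trivially on $A_K$.
\end{lemma}

\begin{proof}
Take a Jordan splitting $K_2=J_0\oplus J_1(2)\oplus J_2(4)$, where the $J_i$
are unimodular and $J_0$ is even.

Suppose that some $J_i$ is even and non-zero, or has rank at least $3$. Then
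$J_i$ has an orthogonal summand $J$ with Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, see
\cite[\S93]{OMeara}. Choose $v,w\in J$ with $v^2=2$ and $(v,w)=1$. The vector
$v'=v+4w$ has square $2(5+8w^2)$. So $s_v$ and $s_{v'}$ are isometries of
$J$, and they are congruent modulo $4$. Their product has spinor norm $5$ and
acts trivially on $2^{-i}J/J$. Extend it by the identity.

In the remaining case $J_0=0$, while $J_1$ and $J_2$ are odd of rank $1$ or
$2$, and one of them has rank $2$. Consider $N=K_2(1/2)=J_1\oplus J_2(2)$.
The reflection in a vector of odd square in $N$ preserves $K_2$ and acts
trivially on $A_K$. It is therefore enough to find two vectors in $N$ whose
squares are odd and differ by $4$ modulo $8$. Take orthogonal bases $e_i$ of
$J_1$ and $f_j$ of $J_2(2)$, so that $f_j^2=2m_j$ with $m_j$ odd. If
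$\rk J_1=2$, use $e_1$ and $e_1+2e_2$. If $\rk J_2=2$, use $e_1$ and
$e_1+f_1+f_2$ when $m_1\equiv m_2\bmod4$, and use $e_1+f_1$ and $e_1+f_2$
otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
First let $\rk K\ge3$. The two lattices have the same signature and
isomorphic discriminant forms, so they belong to one genus
\cite[Corollary 1.9.4]{Nikulin79}. We may assume that they span the same
rational quadratic space $V$. Choose $g_p\in O(V\otimes\bq_p)$ with
$g_pK_p=K'_p$, where $g_2=\xi$ and $g_p=1$ for almost all $p$. Put
$C_p=O(K_p)$ for odd $p$, and let $C_2$ be the kernel of $O(K_2)\to O(q_K)$.
We need an element of $O(V)$ that lies in the open set $g_pC_p$ for every
$p$. In looking for it we may multiply $(g_p)$ on the left by an element of
$O(V)$ and on the right by an element of $\prod C_p$.

Using a reflection of $V$, and then reflections in $C_p$ for odd $p$, we make
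all $g_p$ rotations. There is $c\in\bq^*$ such that $c\cdot\sn(g_p)$ is the
class of a unit for every $p$. After changing the sign of $c$ if necessary,
this class is $1$ or $5$ for $p=2$. Since $V$ is indefinite of dimension at
least $3$, the number $c$ is the spinor norm of a rotation of $V$
\cite[101:8]{OMeara}. For odd $p$ the lattice $K_p$ is unimodular, so every
unit is the spinor norm of a rotation in $C_p$ \cite[92:5]{OMeara}. For $p=2$
we have Lemma \ref{five}. Thus we may assume that all $g_p$ are rotations of
spinor norm $1$. The strong approximation theorem \cite[104:4]{OMeara} now
gives the required element.

If $\rk K=1$, then $K=\lat{2}$ or $\lat{4}$, and $O(q_K)$ is generated by
$-1$. Let $\rk K=2$. If $\det K$ is odd, then $K=U$. Otherwise $K=N(2)$ for
an integral lattice $N$ with $2N^*\subset N$. Here $N$ is unimodular, or has
determinant $-2$, or is a unimodular lattice scaled by $2$. This leaves the
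six lattices
$$
U,\quad U(2),\quad U(4),\quad \lat{2}\oplus\lat{-2},\quad
\lat{2}\oplus\lat{-4},\quad \lat{4}\oplus\lat{-4}.
$$
Their discriminant forms are pairwise non-isomorphic. So it remains to check
that $O(K)\to O(q_K)$ is surjective.

Let $e^*,f^*$ be the generators of $A_K$ dual to the standard basis. For
$U(2)$ and $U(4)$, the only isotropic elements of maximal order are
$\pm e^*$ and $\pm f^*$. Hence $O(q_K)$ is generated by $-1$ and the exchange
of $e^*$ and $f^*$. For the three diagonal lattices, $\pm e^*$ are the only
elements on which $q_K$ takes the value $q_K(e^*)$, and likewise for $f^*$.
Hence $O(q_K)$ consists of changes of sign. All these maps come from $O(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Each of the lattices $S_\pm$, $K_\pm$ is primitive in the unimodular lattice
$L$, so its dual is the orthogonal projection of $L$. The four projections
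are $\frac14(1\pm\tau)(1\pm\varphi)$. Consequently
\begin{equation}\label{four}
4A_{S_\pm}=0,\qquad 4A_{K_\pm}=0 .
\end{equation}

Let $(L,\varphi,S)$ and $(L',\varphi',S)$ have the same genus. Let
$\xi:L\otimes\bz_2\to L'\otimes\bz_2$ be an isomorphism extending $g\in G$.
It maps $K_\pm\otimes\bz_2$ onto $K'_\pm\otimes\bz_2$. Proposition \ref{lift}
gives isometries $f_\pm:K_\pm\to K'_\pm$ that agree with $\xi$ on the
discriminant groups. Then
$$
f=g\oplus f_+\oplus f_-:\ \Lambda=S\oplus K_+\oplus K_-\longrightarrow
\Lambda'=S\oplus K'_+\oplus K'_-
$$
agrees with $\xi$ on the $2$-group $A_\Lambda$. In particular it carries
$L/\Lambda$ onto $L'/\Lambda'$. So $f$ extends to an isometry $L\to L'$ with
$f\varphi=\varphi'f$ and $f|S=g$. The second assertion follows from
\eqref{NSthm}.
\end{proof}

Identifying $\varphi$ with $\tau\varphi$, as in \cite[Sect. 2.2]{NS}, one
obtains the corresponding classification of $(\da\br)$-non-degenerate real
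right DPN-pairs of every type.

\section{Connected components of moduli for the weakest degeneration}
\label{secweak}

\subsection{Arbitrary types}

Fix $(L,\varphi,S)$. Let $\Delta\subset T$ consist of the vectors of square
$-2$ and the second members $\beta$ of nodal pairs. Let
$\Omega\subset\La_+\times\La_-$ be the set of points orthogonal to no element
of $\Delta$. By Sect. \ref{setup}, the moduli space of
$(\da)$-non-degenerate triplets with this integral involution is
$\Omega/\Gamma$.

Let $Z$ be the centralizer of $\varphi$ in $O(T)$. Let $W_\pm\subset Z$ be
generated by the reflections in $\Delta\cap K_\pm$, and put
$W=W_+\times W_-$. Choose a chamber $P=P_+\times P_-$ of $W$ in
$\La_+\times\La_-$, and let $\Sigma\subset Z$ be its stabilizer.

\begin{theorem}\label{cosets}
The connected components of $\Omega/\Gamma$ correspond bijectively to the
$\Gamma$-orbits of chambers of $W$, and also to the double cosets
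$$
(\ov G\cap\ov Z)\,\backslash\,\ov Z\,/\,\ov\Sigma
$$
of subgroups of the finite group $O(q_S)$. If $O(K_\pm)=\{\pm1\}\times W_\pm$
for both signs, their number is $[\,\ov W:\ov W\cap\ov G\,]$.
\end{theorem}

\begin{proof}
Since $O(S)\to O(q_S)$ is surjective, every isometry of $T$ extends to $L$.
Hence $\Delta$ is invariant under $O(T)$. The loci orthogonal to the elements
of $\Delta$ form a locally finite family in $\La_+\times\La_-$. If
$\beta\in\Delta$ lies in neither $K_+$ nor $K_-$, its locus is empty or is a
product of two hyperplanes, so it has codimension two. The remaining loci are
the mirrors of $W$. Thus the components of $\Omega$ correspond to the
chambers of $W$, that is, to $Z/\Sigma$.

An element of $Z$ and an element of $G$ glue to an isometry of $L$ exactly
when their images in $O(q_S)$ coincide. So the image of $\Gamma$ in $Z$ is
the full preimage of $\ov G$. This gives the double cosets. Under the last
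assumption $Z=W\Sigma$ and $\Sigma=\{\pm1,\pm\varphi\}$. Then $\ov\Sigma$ is
central in $\ov Z$ and lies in $\ov G$, and the formula follows.
\end{proof}

\begin{proposition}\label{perm}
Suppose that $G=G_{\max}$ and $S_+=(1+\theta)S$. Then Theorem \ref{genus}
holds for the type $(S,\theta)$ with $(\da)$ in place of $(\da\br)$.
\end{proposition}

\begin{proof}
By Theorem \ref{cosets} it is enough to prove that $\ov W\subset\ov G$.
Reflections in $(-2)$-vectors act trivially on $A_T$. Let
$\beta\in\Delta\cap K_\pm$ have square $-4$. The class of $\beta/2$ in
$A_T=A_S$ is $\theta$-invariant. If $y\in S^*$ represents it, then
$y+\theta y\in S_+=(1+\theta)S$. We may therefore choose $y$ in
$S_-\otimes\bq$.

The number $y^2$ is an odd integer and $2y\in S$. Hence $s_y$ is an isometry
of $S\otimes\bz_2$ which is the identity on $S_+$. It acts on $A_S$ by
$z\mapsto z+2(z,y)y$, and this is the action of $s_\beta$. By \eqref{four}
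and Proposition \ref{lift}, some $f\in O(S_-)$ agrees with $s_y$ on
$A_{S_-}$. Then $1\oplus f$ extends to an isometry $g$ of $S$ that commutes
with $\theta$ and has $\ov g=\ov{s_\beta}$.

After replacing $g$ by $-g$ if necessary, there is a unique
$w\in W^{(-2)}(S)$ with $wg(\M)=\M$. Both $\M$ and $g(\M)$ are invariant
under $-\theta$, so $w$ commutes with $\theta$ by uniqueness. Thus
$wg\in G_{\max}$ and $\ov{wg}=\ov{s_\beta}$.
\end{proof}

The hypothesis on $\theta$ holds whenever $-\theta$ permutes a basis of $S$.
Examples are the types given by real irreducible plane sextics with $9$ or
$10$ nodes. Their lattices $(10,10,1)$ and $(11,11,1)$ are exceptional.

\subsection{The lattices $S$ for which homology determines the component}

\begin{theorem}\label{weakest}
{\rm (i)} If $S$ is one of the $53$ lattices that are not exceptional, then
Theorem \ref{genus} holds with $(\da)$ in place of $(\da\br)$, for all
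$\theta$ and $G$.

{\rm (ii)} If $S$ is one of the $22$ exceptional lattices \eqref{exc}, then
there is an integral involution $(L,\varphi,S)$ with $S_+\cong E_8(2)$ whose
moduli space of $(\da)$-non-degenerate triplets is disconnected for every
$G$.
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
For $(20,2,1)$ the lattice $T$ is positive definite. For $(19,1,1)$ and
$(18,2,1)$ we have $T\cong U\oplus\lat{2}$ and
$T\cong U\oplus\lat{2}\oplus\lat{-2}$, and $q_T$ does not take the value $1$.
So in these three cases there are no nodal pairs, and no triplet is
degenerate.

In the other cases the branch curve in $Y$ has a component $C$ of genus
$g=(22-r-a)/2\ge2$ \cite{Nikulin81}, and $C^2=4g-4>0$. Every $(-2)$-curve $F$
on $Y$ is disjoint from the branch curve \cite[Sect. 2.2]{NS}. The Hodge
index theorem gives
\begin{equation}\label{hodge}
2F\cdot F'-4=(F+F')^2<0 .
\end{equation}
Hence $(\da)$ and $(\da\br)$ coincide, and Theorem \ref{genus} applies.
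\end{proof}

Part (ii) is proved in Sect. \ref{secexc} for $(r,a,\delta)\ne(10,10,0)$, and
in Sect. \ref{enriques} for $(10,10,0)$. It has the following consequence.

\begin{corollary}\label{sharp}
If the inequality $F\cdot F'\le1$ in $(\da\br)$ is replaced by
$F\cdot F'\le m$ for some $m\ge2$, then \eqref{NSthm} fails for some types.
\end{corollary}

\begin{proof}
Take an exceptional $S$ for which the branch curve has a component $C$ of
genus $1$, for instance $(10,8,0)$ or $(18,2,0)$. Then $C^2=0$, and
\eqref{hodge} holds as a non-strict inequality. So $F\cdot F'\le2$ for every
$(-2)$-curve $F$, and the modified condition is $(\da)$. Apply Theorem
\ref{weakest}(ii).
\end{proof}

\section{Disconnected moduli spaces for the exceptional lattices}
\label{secexc}

For each exceptional $S$ we use the orthogonal decomposition
\begin{equation}\label{split}
T=K_+\oplus K_-,\qquad K_+=U(2)\oplus N,
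\end{equation}
given in Table \ref{tab}. It is verified by comparing the signature, $a$ and
$\delta$ of the two sides. The rows contain $9+9+1+1+1+1=22$ lattices. The
lattice $D_8^*(2)$ is even and $2$-elementary with $a=6$ and $\delta=0$, so
$U(2)\oplus D_8^*(2)\cong U\oplus E_8(2)$.

\begin{table}[ht]
\begin{tabular}{|c|l|c|c|}\hline
 & $(r,a,\delta)$ & $N$ & $K_-$\\ \hline
1 & $(18-j,\,2+j,\,\min(j,1))$, \ $0\le j\le8$ & $\lat{-2}^j$ & $U$\\
2 & $(19-j,\,3+j,\,1)$, \ $0\le j\le8$ & $\lat{-2}^j$ & $\lat{2}$\\
3 & $(18,4,0)$ & $0$ & $U(2)$\\
4 & $(14,6,0)$ & $D_4$ & $U(2)$\\
5 & $(10,8,0)$ & $D_8^*(2)$ & $U$\\
6 & $(10,10,0)$ & $E_8(2)$ & $U$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional lattices and the decompositions \eqref{split}.}
\label{tab}
\end{table}

We first show that the chambers have no symmetries in these cases. We then
embed $T$ in $L$ so that one reflection of $K_+$ does not extend to an
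automorphism of $(L,\varphi,S)$.

\begin{lemma}\label{nosym}
Let $(L,\varphi,S)$ be an integral involution whose eigenlattices $K_\pm$
give a decomposition \eqref{split} from Table \ref{tab}. Then
$O(K_\pm)=\{\pm1\}\times W_\pm$.
\end{lemma}

\begin{proof}
Let $K$ be $K_+$ or $K_-$, and let $O^+(K)$ be the group of isometries
preserving each half of the positive cone. We claim that $O^+(K)$ is
generated by reflections. This property is not affected by rescaling $K$ or
by passing to $K^*$. It is clear for $\lat{2}$ and $U$. It holds for
$I_{1,n}$, $2\le n\le9$, and for $U\oplus E_8$, whose chambers are simplices
without symmetries \cite{Vinberg72}, \cite{Vinberg75}. Since
$U(2)\oplus\lat{-2}^j\cong I_{1,j+1}(2)$ for $j\ge1$, only $K_+$ in rows 4
and 5 remains.

In row 5 we have $K^*(2)\cong U(2)\oplus E_8$. This is the even sublattice of
its unique odd unimodular overlattice $I_{1,9}$, so the two have the same
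isometries. In row 4 we have $K^*(2)\cong U\oplus D_4$. This lattice has
three odd unimodular overlattices, all isomorphic to $I_{1,5}$. The
reflection group $O(D_4)$ permutes them transitively, and the stabilizer of
one of them in $O^+(K)$ is $O^+(I_{1,5})$. The claim follows.

It remains to show that every reflection in $O^+(K)$ belongs to $W$. As $K$
is $2$-elementary, it is the reflection in a vector $\beta$ with
$\beta^2=-2$, or with $\beta^2=-4$ and $\beta/2\in K^*\subset T^*$. In the
second case $\beta/2$ corresponds to a class $x\in A_S$ with
$q_S(x)=1\bmod2$. We must represent $x$ by a vector $y\in S^*$ of square
$-1$; then $(2y,\beta)$ is a nodal pair.

If $r>a$, then $S\cong U\oplus S'$. For $r-a\ge4$ this is
\cite[Corollary 1.13.5]{Nikulin79}. The exceptional lattices with $r-a=2$ are
$U\oplus E_8(2)$, $U\oplus\lat{-2}^9$ and $U\oplus\lat{-2}^{10}$. Represent
$x$ by a vector of $(S')^*$, and correct its square by adding a vector of
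$U$.

If $r=a$, then $S=(E_8\oplus M)(2)$ with $M=U$, $I_{1,1}$ or $I_{1,2}$. We
need every class of $E_8\oplus M$ modulo $2$ with square $2\bmod4$ to contain
a vector of square $-2$. Every class of $E_8/2E_8$ contains a vector of
square $0$, $-2$ or $-4$. By inspection, a class of $M/2M$ with square
$0\bmod4$ contains a vector of square $0$, and a class with square $2\bmod4$
contains vectors of both squares $2$ and $-2$. Adding suitable
representatives gives the result.
\end{proof}

Let $e,f$ be the standard basis of the summand $U(2)$ of $K_+$, so that
$e^2=f^2=0$ and $(e,f)=2$.

\begin{lemma}\label{embed}
In rows 1--5 of Table \ref{tab}, the lattice $T$ has a primitive embedding
into an even $2$-elementary lattice $Q$ of signature $(3,11)$ with $a(Q)=8$
and $\delta(Q)=0$, such that
\begin{equation}\label{div}
(e,Q)=2\bz,\qquad (f,Q)=\bz .
\end{equation}
\end{lemma}

\begin{proof}
Put $T'=N\oplus K_-$ and $R=U^2\oplus E_8(2)$. We first embed $T'$
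primitively in $R$. In rows 1 and 2, $T'$ is primitive in
$U\oplus\lat{-2}^8$. The latter is primitive in $R$, because
$U\oplus E_8(2)$ has the primitive sublattice
$\lat{2}\oplus E_8(2)\cong\lat{2}\oplus\lat{-2}^8$. In rows 3--5 we use
$$
R\cong U(2)^2\oplus D_4^2\cong U\oplus U(2)\oplus D_8^*(2).
$$

Let $B=(R^*\cap(T'\otimes\bq))/T'$. It is a subgroup of both $A_R$ and
$A_{T'}$, and the two discriminant forms agree on it. We claim that
$B\ne A_R$. The group $A_R$ has order $2^8$, and $q_R$ is integer-valued. In
rows 3--5 the group $A_{T'}$ has smaller order. In rows 1 and 2 it is enough
to consider the larger lattice $U\oplus\lat{-2}^8$. Its discriminant group
has order $2^8$, but its discriminant form is not integer-valued. This proves
the claim.

Since $q_R\cong q_{U(2)}^{\oplus4}$, the group $A_R$ is generated by
isotropic elements. So there is $\lambda\in R^*$ with $\lambda^2\in2\bz$
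whose class is not in $B$. Put
$$
Q=(U(2)\oplus R)+\bz\,(e/2+\lambda).
$$
This is an even overlattice of index $2$ of $U(2)\oplus R$, and hence it has
the stated invariants. We have $(e,e/2+\lambda)=0$ and $(f,e/2+\lambda)=1$,
which gives \eqref{div}.

The lattice $T=U(2)\oplus T'$ is primitive in $U(2)\oplus R$. A vector of $Q$
outside $U(2)\oplus R$ has its second component in $\lambda+R$, and this
coset does not meet $T'\otimes\bq$. Hence $T$ is primitive in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weakest}{\rm (ii)} for rows 1--5]
Let $E=E_8(2)$, and take $T\subset Q$ from Lemma \ref{embed}. Since
$q_Q\cong-q_E$, there is an even unimodular lattice $L$ of signature $(3,19)$
in which $E$ and $Q$ are orthogonal complements of each other. The
orthogonal complement of $T$ in $L$ is hyperbolic with the invariants
$(r,a,\delta)$, so we may identify it with $S$.

For a primitive $2$-elementary sublattice $M\subset L$, the map $\sigma_M$
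equal to $1$ on $M$ and to $-1$ on $M^\perp$ is an isometry of $L$. Put
$\varphi=-\sigma_E\sigma_{K_+}$. It is $1$ on $E\oplus K_+$ and $-1$ on the
orthogonal complement. Thus $L^\varphi$ is hyperbolic, the eigenlattices of
$\varphi$ in $T$ are $K_\pm$, and $S_+=E$. As $E$ is negative definite and
has no $(-2)$-vectors, $(S,\varphi|S)$ is a type and $(L,\varphi,S)$ is an
integral involution.

The reflection $s=s_{e-f}$ of $K_+$ exchanges $e$ and $f$. By Lemma
\ref{nosym} it lies in $W_+$. Suppose that some $\gamma\in\Gamma$ maps the
chamber $P_+\times P_-$ to $sP_+\times P_-$. By the same lemma
$\gamma|K_+=\pm s$, so $\gamma(e)=\pm f$. But $\gamma$ preserves $S_+=E$, and
therefore it preserves $Q=E^\perp$. This contradicts \eqref{div}. By Theorem
\ref{cosets}, the two chambers give different components of moduli.
\end{proof}

\section{Application: Unnodal real Enriques surfaces}\label{enriques}

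For $(r,a,\delta)=(10,10,0)$ the quotient $Y$ is an Enriques surface. A
triplet is $(\da)$-non-degenerate exactly when $Y$ is {\it unnodal}, that is,
has no smooth rational curves. Write $S=S_+\oplus S_-$ and
$T=K_+\oplus K_-$, where
\begin{equation}\label{enr}
S_+=E_8(2),\quad S_-=U(2),\quad K_+=U(2)\oplus E_8(2),\quad K_-=U .
\end{equation}
Let $\varphi$ be $1$ on $S_+\oplus K_+$ and $-1$ on $S_-\oplus K_-$. It acts
trivially on $A_S$ and $A_T$, so it extends to $L$ and defines an integral
involution.

The fixed lattices of $\varphi$ and $\tau\varphi$ have the invariants
$(18,2,0)$ and $(10,8,0)$. So the real part of $(X,\varphi)$ consists of a
torus and eight spheres, and that of $(X,\tau\varphi)$ consists of two tori
\cite[Theorem 3.10.6]{Nikulin79}. In particular the two lifts of the real
structure of $Y$ can be told apart. For $G=G_{\max}$, isomorphism classes of
these triplets are therefore the same as isomorphism classes of the real
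Enriques surfaces $Y$.

\begin{theorem}\label{thmenr}
The real Enriques surfaces with the integral involution \eqref{enr} form one
deformation class. The moduli space of unnodal surfaces in this class has
exactly $67456=2^7\cdot17\cdot31$ connected components.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{NSthm}, since non-degenerate triplets
are dense; see also \cite{DIK2000}.

By Lemma \ref{nosym} and Theorem \ref{cosets}, the number of components is
$[\,\ov W:\ov W\cap\ov G\,]$. Since $A_T=A_{K_+}$ and
$O(K_+)\to O(q_{K_+})$ is surjective, we have $\ov W=O(q_S)$. The lattice $S$
has no $(-2)$-vectors, so $G=O(E_8(2))\times O^+(U(2))$. The map
$O(E_8(2))\to O(q_{E_8(2)})$ is the classical surjection
$W(E_8)\to O_8^+(\mathbb{F}_2)$, and $O^+(U(2))$ maps onto $O(q_{U(2)})$.
Hence $\ov G$ is the full stabilizer of the plane $A_{S_-}\subset A_S$.

Here $A_S$ is the split quadratic space of dimension $10$ over
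$\mathbb{F}_2$, and $A_{S_-}$ is a hyperbolic plane in it. By Witt's theorem
the index is the number of all hyperbolic planes. There are $527$ non-zero
isotropic vectors, and each of them pairs non-trivially with $256$ isotropic
vectors. A hyperbolic plane contains exactly two non-zero isotropic vectors.
So the index is $527\cdot256/2=67456$.
\end{proof}

A smaller group $G$ cannot decrease the number of components. Thus Theorem
\ref{thmenr} covers row 6 of Table \ref{tab} and completes the proof of
Theorem \ref{weakest}. Over $\bc$, the same index appears in the work of
Barth and Peters \cite{BP} as the number of double plane representations of a
general Enriques surface.

\end{document}
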